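\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\eps}{\varepsilon}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title{Seshadri constants on bielliptic surfaces: rationality and exact values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the least Seshadri constant of an ample line bundle on a bielliptic surface is always rational, settling the case left open by Hanumanthu and Roy \cite{HR}. We compute this constant on every surface that is not of type 6, and we find that in type 2 it depends on the moduli of the surface. For all but finitely many surfaces of type 6 we compute it outside an explicit range of polarizations, in which we bound it from both sides. We also improve the known lower bound at a very general point, by showing that curves of genus two never make the Seshadri constant submaximal there.
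\end{abstract}

\section{Introduction}

Seshadri constants were introduced by Demailly \cite{De} as a measure of the local positivity of a line bundle. Their study on bielliptic surfaces was begun by Farnik \cite{Fa} and continued in \cite{HR} and \cite{BF}. We consider the two extreme values that the Seshadri constant of a polarization takes on such a surface: the least one, and the one at a very general point.

\subsection*{The least Seshadri constant}

\begin{Def}
Let $L$ be an ample line bundle on a smooth projective surface $S$. The \emph{Seshadri constant} of $L$ at $x\in S$ and the \emph{least Seshadri constant} of $L$ are
\[
\eps(L,x)=\inf_{C\ni x}\frac{L\cdot C}{\mult_xC},\qquad \eps(L)=\inf_{x\in S}\eps(L,x),
\]
where $C$ runs over the integral curves through $x$.
\end{Def}

One always has $\eps(L,x)\leq\sqrt{L^2}$, and Laface and Ugaglia \cite{LU} have recently shown that $\eps(L,x)$ can be irrational. On the other hand, $\eps(L)$ is rational on abelian surfaces by a theorem of Bauer and Szemberg \cite[Appendix]{Ba}, and on Enriques surfaces by a theorem of Szemberg \cite{Sz}. Hanumanthu and Roy \cite{HR} proved rationality for six of the seven types of bielliptic surfaces. The remaining one is type 6 in Table \ref{types}. It is the only type carrying polarizations for which every curve in a fiber of either elliptic fibration has degree greater than $\sqrt{L^2}$. Our first result removes this exception.

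\begin{Thm}\label{rational}
For every ample line bundle $L$ on a bielliptic surface, $\eps(L)$ is a rational number.
\end{Thm}

We also determine the value of $\eps(L)$ in most cases. The notation is explained in Section 2. In particular, a surface of type 2 is built from two elliptic curves $A$, $B$ with marked points $\sigma\in A$, $t\in B$ of order two. We call it \emph{special} if $(A,\sigma)\cong(B,t)$. Special surfaces form a curve in the two-dimensional family of surfaces of type 2.

\begin{Thm}\label{values}
Let $L$ be an ample line bundle of class $(a,b)$ on a bielliptic surface $S$.
\begin{itemize}
\item[$1)$] If $S$ is of type $1,3,5,7$, then $\eps(L)=\min\{a,b\}$.
\item[$2)$] If $S$ is of type $4$, or of type $2$ and not special, then $\eps(L)=\min\{2a,b\}$.
\item[$3)$] If $S$ is special of type $2$, then $\eps(L)=\min\{2a,b,\frac{a+b}{2}\}$.
\item[$4)$] If $S$ is of type $6$, then
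\[
\eps(L)\leq\min\Big\{3a,\,b,\,\frac{6a+2b}{5}\Big\}.
\]
For all but finitely many surfaces of type $6$ one also has
\[
\eps(L)\geq\min\Big\{3a,\,b,\,\frac{4a+b}{3}\Big\},
\]
so that $\eps(L)=\min\{3a,b\}$ whenever $b\leq 2a$ or $b\geq 5a$.
\end{itemize}
\end{Thm}

Point (1) is known and is listed for completeness: it follows from Farnik's inequality $\eps(L)\geq\min\{a,b\}$, which holds for all types \cite{Fa}; see also \cite{HR}. Points (2) and (3) show that $\eps(L)$ is not a deformation invariant. For instance, in type 2 the class $(1,2)$ has $\eps(L)=\frac32$ on special surfaces and $\eps(L)=2$ on the others. In type 6 with $2a<b<5a$ we prove rationality, but we do not determine the exact value; see Remark \ref{window}.

The upper bound in (4) holds because the preimage in $A\times B$ of a point on a multiple fiber is a coset of a finite subgroup. As in \cite{FG}, this moves the problem to one point of another abelian surface, where we apply the count of even sections of Bauer and Szemberg. The lower bounds come from an analysis of singular curves of geometric genus one.

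\subsection*{Very general points}

The known lower bounds for $\eps(L,x)$ at a very general point \cite{Fa}, \cite{HR}, \cite{BF} rest on the inequality $C^2\geq m(m-1)+2$ of \cite{Bas} and \cite{KSS}, valid for a curve of multiplicity $m\geq2$ at such a point. It implies that $\eps(L,x)$ is either the degree of a fiber or at least $\sqrt{7/8}\,\sqrt{L^2}$, where $\sqrt{7/8}\approx0.935$. We raise this constant to $\sqrt{15/16}\approx0.968$.

\begin{Thm}\label{general}
Let $L$ be an ample line bundle on a bielliptic surface $S$, and let $A$, $B$ be general fibers of the two elliptic fibrations of $S$. At a very general point $x\in S$,
\[
\eps(L,x)\geq\min\Big\{L\cdot A,\ L\cdot B,\ \frac{\sqrt{15}}{4}\sqrt{L^2}\Big\}.
\]
\end{Thm}

The ground field is $\mathbb{C}$, and curves are integral unless we say otherwise.

\section{Background material}

\subsection*{Bielliptic surfaces}

By the theorem of Bagnera and de Franchis \cite[VI.20]{Be}, a bielliptic surface is a free quotient $S=(A\times B)/G$, where $A$ and $B$ are elliptic curves and $G$ is generated by
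\[
g(u,v)=(u+\tau,\zeta v),\qquad h(u,v)=(u+\sigma,v+t).
\]
Here $\zeta$ is a primitive $n$-th root of unity acting on $B$, and $t\in B$ is a point of order $\lambda$ with $\zeta t=t$. The points $\tau,\sigma\in A$ have orders $n,\lambda$ and generate a group of order $n\lambda$. Table \ref{types} lists the possibilities.

\begin{table}[ht]
\centering
\caption{The seven types}
\label{types}
\begin{tabular}{c c c c c c c c}
\hline
Type & 1 & 2 & 3 & 4 & 5 & 6 & 7\\
\hline
$n$ & 2 & 2 & 4 & 4 & 3 & 3 & 6\\
$\lambda$ & 1 & 2 & 1 & 2 & 1 & 3 & 1\\
\hline
\end{tabular}
\end{table}

The projections induce fibrations $f:S\to A/G$ and $p:S\to B/G\cong\mathbb{P}^1$. Every fiber of $f$ is isomorphic to $B$. The reduced fibers of $p$ are smooth elliptic curves, and the general one is isomorphic to $A$. We also write $B$ and $A$ for the numerical classes of the fibers of $f$ and $p$. The image of $A\times\{0\}$ is the reduction of a fiber of multiplicity $n$, so its class is $A_0=A/n$. Put $B_0=B/\lambda$. Serrano \cite{Se} proved that
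\[
\Num(S)=\mathbb{Z}A_0\oplus\mathbb{Z}B_0,\qquad A_0^2=B_0^2=0,\qquad A_0\cdot B_0=1.
\]
We abbreviate $aA_0+bB_0$ to $(a,b)$. A line bundle $L$ of this class is ample if and only if $a,b>0$, and
\begin{equation}\label{degrees}
L^2=2ab,\qquad L\cdot A_0=b,\qquad L\cdot B=\lambda a.
\end{equation}
A curve of class $(c,d)$ has $c,d\geq0$. If $c=0$, it is a fiber of $f$ and $d=\lambda$. We call a curve \emph{transversal} if it lies in no fiber of $f$ or $p$, that is, if $c,d\geq1$. Every singular curve is transversal.

The canonical cover of $S$ is the abelian surface $Y=(A\times B)/\langle h\rangle$. The map $\pi:Y\to S$ is the cyclic \'etale cover defined by the torsion line bundle $\omega_S$, and its group is generated by $g$. The curves $A\times\{0\}$ and $\{0\}\times B$ embed in $Y$, with images $\bar A$ and $\bar B$, and we have $\pi^*A\equiv n\bar A$ and $\pi^*B\equiv n\bar B$. Therefore, if a curve $C'\subset Y$ maps birationally onto a curve $C\subset S$ of class $(c,d)$, then
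\begin{equation}\label{lift}
c=\frac{n}{\lambda}\,C'\cdot\bar B,\qquad d=C'\cdot\bar A,\qquad \pi^*C=\sum_{j=0}^{n-1}g^jC',\qquad \mult_xC=\sum_{y\in\pi^{-1}(x)}\mult_yC'.
\end{equation}

\subsection*{Seshadri constants}

Fix $x\in S$ and let $E$ be the exceptional curve of the blow-up of $S$ at $x$. We write $(a,b;m)$ for the pullback of $(a,b)$ minus $mE$, so that
\[
(a,b;m)\cdot(c,d;m')=ad+bc-mm'.
\]
For $L$ of class $(a,b)$, the number $\eps(L,x)$ is the largest $\eps$ such that $(a,b;\eps)$ is nef \cite[Section 5.1]{La}. The classes $(1,0;0)$ and $(0,1;0)$ are nef, and the nef cone is convex. This gives the following criterion.

\begin{Lem}\label{convex}
Subdivide the quadrant $\mathbb{R}^2_{\geq0}$ by finitely many rays, spanned by vectors $(a_i,b_i)$. Let $e$ be a function on the quadrant which is linear on each of the resulting closed cones and vanishes on the axes. If all the classes $(a_i,b_i;e(a_i,b_i))$ are nef, then $\eps(L,x)\geq e(a,b)$ for every ample $L$ of class $(a,b)$.\qed
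\end{Lem}

Let $C\subset S$ be a curve of geometric genus $\gamma$ and multiplicity $m$ at $x$. Since $\omega_S$ is numerically trivial, adjunction on the blow-up gives
\begin{equation}\label{genus}
C^2\geq m(m-1)+2\gamma-2,
\end{equation}
with equality if and only if the strict transform of $C$ is smooth. The same inequality holds on abelian surfaces. Moreover $\gamma\geq1$, because a rational curve would lift to $Y$.

The next statement holds on all surfaces \cite{Og}. In our case it has a short proof.

\begin{Lem}\label{submax}
If $\eps(L)<\sqrt{L^2}$, then $\eps(L)$ is rational.
\end{Lem}

\begin{proof}
Choose $\theta<1$ with $\eps(L)<\theta\sqrt{L^2}$. Suppose that a curve $C$ has a point of multiplicity $m$ with $L\cdot C\leq\theta m\sqrt{L^2}$. The Hodge index theorem and (\ref{genus}) give $(L\cdot C)^2\geq m(m-1)L^2$, hence $m\leq1/(1-\theta^2)$. Thus only finitely many quotients $(L\cdot C)/m$ lie below $\theta\sqrt{L^2}$, and $\eps(L)$ is one of them.
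\end{proof}

\section{Elliptic curves on bielliptic surfaces}

In this section we find the nef classes needed in Lemma \ref{convex}. The only possible obstructions turn out to be transversal curves of geometric genus one, so we describe these first.

\begin{Lem}\label{elliptic}
Let $C\subset S$ be a transversal curve of geometric genus one and class $(c,d)$.
\begin{itemize}
\item[$1)$] There is a smooth elliptic curve $F\subset Y$ mapping birationally onto $C$, and any two of the curves $F,gF,\dots,g^{n-1}F$ meet transversally.
\item[$2)$] The curves $A$ and $B$ are isogenous, $n/\lambda$ divides $c$, and every point of $C$ has multiplicity at most $n$.
\item[$3)$] If $n=4$, then $F\cdot g^2F=2\,F\cdot gF$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $F$ be a component of $\pi^{-1}(C)$. Its normalization is \'etale over that of $C$, so it has genus one. Hence $F$ is a translate of an elliptic subgroup of $Y$. As $C$ is transversal, the tangent direction of $F$ is given by $dv=s\,du$ with $s\in\mathbb{C}^*$. The direction of $g^jF$ is $dv=\zeta^js\,du$. These $n$ directions are distinct, which proves (1).

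The curve $F$ dominates both $Y/\bar B=A/\langle\sigma\rangle$ and $Y/\bar A=B/\langle t\rangle$, so $A$ and $B$ are isogenous. The rest of (2) follows from (\ref{lift}).

For (3), put $\alpha_j=\zeta^{-j}dv-s\,du$. The class of $g^jF$ is represented by the form $\kappa\sqrt{-1}\,\alpha_j\wedge\bar\alpha_j$, with $\kappa>0$ independent of $j$. Since $\alpha_j|_F=s(\zeta^{-j}-1)\,du$, the number $F\cdot g^jF$ is proportional to $|1-\zeta^j|^2$.
\end{proof}

\begin{Lem}\label{special}
A surface of type $2$ contains a singular curve of class $(1,1)$ if and only if it is special. Such a curve has a point of multiplicity two.
\end{Lem}

\begin{proof}
Let $C$ be a singular curve of class $(1,1)$. By (\ref{genus}), it has geometric genus one and a double point. The curve $F$ of Lemma \ref{elliptic} satisfies $F\cdot\bar A=F\cdot\bar B=1$ by (\ref{lift}). Translate $F$ so that it passes through the origin, and take its preimage in $A\times B$. This is a subgroup containing $(\sigma,t)$, and by the projection formula it has intersection number one with both factors. It is therefore the graph of an isomorphism $A\to B$ sending $\sigma$ to $t$.

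Conversely, the graph of such an isomorphism is the full preimage of an elliptic curve $F\subset Y$ with $F\cdot\bar A=F\cdot\bar B=1$. Since $gF\neq F$, the curve $F$ maps birationally onto its image in $S$, which has class $(1,1)$ by (\ref{lift}). This image has arithmetic genus two, so it is singular.
\end{proof}

\begin{Prop}\label{nef}
Let $x$ be any point of a bielliptic surface $S$.
\begin{itemize}
\item[$1)$] The class $(1,1;1)$ is nef.
\item[$2)$] Let $\lambda\geq2$. Then $(1,2;2)$ is nef, unless one of the following holds:
\begin{itemize}
\item[$(i)$] $S$ is of type $2$ or $6$, and $x$ is a double point of a curve of class $(1,1)$;
\item[$(ii)$] $S$ is of type $6$, and $x$ is a triple point of a curve of class $(1,3)$.
\end{itemize}
\item[$3)$] Let $S$ be of type $6$. Then $(1,5;3)$ is nef, unless $(ii)$ holds.
\item[$4)$] Only finitely many surfaces of type $6$ have a point satisfying $(i)$ or $(ii)$, and for these $A$ is isogenous to $B$.
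\end{itemize}
\end{Prop}

\begin{proof}
The three classes are positive on $E$. We test them on the strict transform $(c,d;m)$ of a curve $C\subset S$. For $m\leq1$ the intersection numbers are non-negative, since either $c\geq1$ or $(c,d)=(0,\lambda)$. So let $m\geq2$. Then $C$ is transversal and $2cd\geq m(m-1)$.

Point (1), which is due to Farnik \cite{Fa}, follows from $(c+d)^2\geq4cd\geq2m(m-1)\geq m^2$.

For (2), suppose that $2c+d\leq2m-1$. We have
\[
(2c+d)^2\geq8cd\geq4m(m-1)>(2m-2)^2,
\]
hence $2c+d=2m-1$. It follows that
\[
(2c-d)^2=(2m-1)^2-8cd\leq1.
\]
As $2c-d$ is odd, we get $2c-d=\pm1$ and $2cd=m(m-1)$. By (\ref{genus}), the strict transform of $C$ is smooth of genus one. Lemma \ref{elliptic} gives $m\leq n\leq4$, so $(c,d;m)$ is one of
\begin{equation}\label{list}
(1,1;2),\qquad(1,3;3),\qquad(2,3;4).
\end{equation}
In types 2 and 6 the inequality $m\leq n$ leaves only the cases $(i)$ and $(ii)$.

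In type 4, the integer $c$ is even by Lemma \ref{elliptic}, which leaves $(2,3;4)$. Then all four curves $g^jF$ pass through each of the four points of $\pi^{-1}(x)$. They meet nowhere else, because $C$ is smooth away from $x$. Thus $F\cdot gF=F\cdot g^2F=4$, contradicting Lemma \ref{elliptic}(3).

For (3), suppose that $5c+d\leq3m-1$. Then
\[
(3m-1)^2\geq20cd\geq10m(m-1),
\]
which forces $m\leq4$. The value $m=2$ is excluded by $c,d\geq1$. For $m=3$, the conditions $5c+d\leq8$ and $cd\geq3$ give $(c,d)=(1,3)$, which is case $(ii)$. For $m=4$, the conditions $5c+d\leq11$ and $cd\geq6$ give $(c,d)=(1,6)$. This is impossible, since the fiber of $f$ through $x$ would have intersection number $3<m$ with $C$.

Finally, let $S$ be of type 6. A curve as in $(i)$ or $(ii)$ has geometric genus one by (\ref{genus}), and its lift $F$ satisfies $F\cdot\bar B=1$ and $F\cdot\bar A\leq3$. Hence $F\cong A/\langle\sigma\rangle$, and there is an isogeny $A\to B/\langle t\rangle$ of degree at most $9$. The curve $B$ has $j$-invariant zero, so there are finitely many such $A$. Each of them gives finitely many surfaces.
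\end{proof}

\begin{Rem}
Curves of geometric genus one with the self-intersections and multiplicities in (\ref{list}) also arise in the classification by Di Cerbo and Stover \cite{DS} of the smallest toroidal compactifications of ball quotients.
\end{Rem}

\section{The least Seshadri constant of bielliptic surfaces}

For types other than 6, the upper bounds will come from fibers and from the curves of Lemma \ref{special}. Type 6 requires one more divisor.

\begin{Prop}\label{six}
Let $S$ be of type $6$, let $x$ be a point on a multiple fiber of $p$, and let $L$ be ample of class $(a,b)$. Then
\[
\eps(L,x)\leq\min\Big\{3a,\,b,\,\frac{6a+2b}{5}\Big\}.
\]
Equality holds if $A$ is not isogenous to $B$.
\end{Prop}

\begin{proof}
All multiple fibers of $p$ have multiplicity three. By (\ref{degrees}), the two reduced fibers through $x$ give $\eps(L,x)\leq\min\{3a,b\}$.

Let $\rho:A\times B\to S$ be the quotient map and write $x=\rho(u,v)$. The point $v$ is fixed by $gh^i$ for some $i$. Taking $(u,v)$ as the origin and replacing $g$ by $gh^i$, we may assume that $x=\rho(0,0)$. Then
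\[
K=\rho^{-1}(x)=\{(i\tau+j\sigma,\,jt):i,j\in\mathbb{Z}/3\mathbb{Z}\}
\]
is a subgroup of order nine. Consider the isogeny
\[
\psi:A\times B\to Z=(A\times B)/K,
\]
and let $A',B'\subset Z$ be the images of the two factors. Their preimages are $A\times\langle t\rangle$ and $A[3]\times B$. These are also the preimages under $\rho$ of the reduced fibers through $x$. Hence
\[
\psi^*A'\equiv\rho^*A_0,\qquad\psi^*B'\equiv\rho^*(3B_0),\qquad A'\cdot B'=3.
\]
Let $E'$ be the exceptional curve of the blow-up of $Z$ at the origin. The blow-up of $A\times B$ along $K$ is finite over both this surface and the blow-up of $S$ at $x$. Nefness can be checked after a finite surjective pullback, so
\begin{equation}\label{transfer}
(a,b;\eps)\text{ is nef}\iff aA'+\tfrac{b}{3}B'-\eps E'\text{ is nef}.
\end{equation}

We now count even sections as in \cite[Appendix]{Ba}. The line bundle $M=\mathcal{O}_Z(A'+B')$ is ample and symmetric, with $M^2=6$. Thus $M^{\otimes4}$ has $48$ independent sections and no higher cohomology. The inversion of $Z$ lifts to an involution of $M^{\otimes4}$ which acts trivially on the fibers over the sixteen fixed points. By the holomorphic Lefschetz formula, its trace on $H^0(Z,M^{\otimes4})$ is $16/4=4$. The invariant subspace therefore has dimension $26$.

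In an invariant local frame, an invariant section has only terms of even degree in its Taylor expansion at the origin. Vanishing there to order at least ten imposes at most
\[
1+3+5+7+9=25
\]
conditions on such sections. Consequently the class $4A'+4B'-10E'$ is effective. Intersecting it with the class in (\ref{transfer}) for $\eps=\eps(L,x)$, we obtain $12a+4b-10\,\eps(L,x)\geq0$. This proves the inequality.

Assume now that $A$ is not isogenous to $B$. By Lemma \ref{convex}, it suffices to show that $(1,2;2)$ and $(2,9;6)$ are nef. The first class is nef by Proposition \ref{nef}. By (\ref{transfer}), we are left with
\[
N=2A'+3B'-6E'.
\]

We claim that $\Num(Z)=\mathbb{Z}A'\oplus\mathbb{Z}B'$. Since $Z$ has Picard number two, every class has the form $\alpha A'+\beta B'$ with $3\alpha,3\beta\in\mathbb{Z}$. Its square $6\alpha\beta$ is an even integer, so one of $\alpha,\beta$ is an integer. Then so is the other, because the class of an elliptic curve on an abelian surface is primitive.

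The class $N$ is non-negative on $E'$ and on the strict transforms of the translates of $A'$ and $B'$. Any other curve on $Z$ has geometric genus at least two. If it has class $\alpha A'+\beta B'$ and multiplicity $m$ at the origin, then (\ref{genus}) gives
\[
(3\alpha+2\beta)^2\geq24\alpha\beta\geq4m(m-1)+8>(2m-1)^2.
\]
Hence the degree $3(3\alpha+2\beta-2m)$ of $N$ on its strict transform is non-negative, and $N$ is nef.
\end{proof}

\begin{proof}[Proof of Thm. \ref{values}]
By (\ref{degrees}), the curves of classes $B$ and $A_0$ give $\eps(L)\leq\min\{\lambda a,b\}$ on every surface. On a special surface of type 2, the curve of Lemma \ref{special} gives in addition $\eps(L)\leq\frac{a+b}{2}$. The upper bound in (4) follows from Proposition \ref{six}.

For the lower bounds, we fix $x\in S$ and combine Proposition \ref{nef} with Lemma \ref{convex}. The nef class $(1,1;1)$ gives $\eps(L,x)\geq\min\{a,b\}$, which proves (1). Whenever $(1,2;2)$ is nef, we get $\eps(L,x)\geq\min\{2a,b\}$. Together with Lemma \ref{special}, this proves (2).

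For (3), it only remains to treat a double point $x$ of a curve $C$ of class $(1,1)$. Let $\tilde C$ be the strict transform of $C$. The class
\[
(1,3;2)=\tilde C+(0,2;0)
\]
has degree zero on $\tilde C$, and $(0,2;0)$ is nef. Hence $(1,3;2)$ is nef. Applying Lemma \ref{convex} to $(1,1;1)$ and $(1,3;2)$, we get $\eps(L,x)\geq\min\{2a,b,\frac{a+b}{2}\}$.

Lastly, on all but finitely many surfaces of type 6, the classes $(1,2;2)$ and $(1,5;3)$ are nef at every point. Lemma \ref{convex} then gives the lower bound in (4).
\end{proof}

\begin{proof}[Proof of Thm. \ref{rational}]
It is enough to find a rational number $r$ with
\[
\eps(L)\leq r\leq\sqrt{L^2}=\sqrt{2ab}.
\]
Indeed, either $\eps(L)<\sqrt{L^2}$ and Lemma \ref{submax} applies, or $\eps(L)=r$.

If $S$ is not of type 6, we take $r=\min\{2a,b\}$. If $S$ is of type 6, we take the upper bound of Theorem \ref{values}(4), which holds on every such surface. We have $b\leq\sqrt{2ab}$ for $b\leq2a$, and $3a\leq\sqrt{2ab}$ for $2b\geq9a$. In the remaining range,
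\[
\Big(\frac{6a+2b}{5}\Big)^2-2ab=\frac{2}{25}(b-2a)(2b-9a)<0.\qedhere
\]
\end{proof}

\begin{Rem}\label{window}
Let $S$ be of type 6, with $A$ not isogenous to $B$. The upper bound in Theorem \ref{values}(4) equals $\eps(L)$ for all $L$ if and only if $(2,9;6)$ is nef at every point. We have proved this nefness on the multiple fibers. At other points, (\ref{genus}) does not exclude, for example, a curve of class $(1,4)$ with a triple point. Such a curve would make the lower bound in Theorem \ref{values}(4) an equality.
\end{Rem}

\section{Seshadri constants at a very general point}

Theorem \ref{general} will follow from (\ref{genus}) once we exclude curves of geometric genus at most two. We use the standard bound of Arbarello and Cornalba on the dimension of a family of curves.

\begin{Thm}[{\cite[Ch. XXI, \S9]{ACG}}]\label{deform}
Let $V$ be an irreducible locally closed subset of the Hilbert scheme of a smooth projective surface $S$, parametrizing integral curves. If $\nu:\tilde C\to S$ is the normalization map of a general member, then
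\[
\dim V\leq h^0(\tilde C,\omega_{\tilde C}\otimes\nu^*\omega_S^{-1}).
\]
\end{Thm}

For $v\in B$, let $\delta_j(v)\in Y$ be the class of $(j\tau,(\zeta^j-1)v)$. If $y\in Y$ is the class of $(u,v)$, then $g^jy=y+\delta_j(v)$. One configuration in type 6 needs a separate argument.

\begin{Lem}\label{three}
Let $S$ be of type $6$, and let $\Gamma\subset Y$ be a smooth curve of genus two with $\Gamma\cdot\bar B=2$. There are only finitely many $v\in B$ for which some translate of $\Gamma$ contains $\delta_0(v)$, $\delta_1(v)$ and $\delta_2(v)$.
\end{Lem}

\begin{proof}
Suppose not. Then there are a smooth curve $W$, a non-constant map $v:W\to B$ and maps $y_0,y_1,y_2:W\to\Gamma$ with $y_j=y_0+\delta_j(v)$. Let $\omega_A,\omega_B$ be the restrictions to $\Gamma$ of the invariant forms on $Y$ coming from $A$ and $B$. They form a basis of $H^0(\Gamma,\omega_\Gamma)$, and
\[
y_j^*\omega_A=y_0^*\omega_A,\qquad y_j^*\omega_B=y_0^*\omega_B+(\zeta^j-1)\,dv.
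\]
If one of the $y_j$ were constant, the first equation would make all of them constant, and the second would make $v$ constant. So no $y_j$ is constant. The function $\varphi=\omega_B/\omega_A$ has degree two on $\Gamma$. Since $\zeta$ is a primitive cube root of unity, the equations above give
\begin{equation}\label{relation}
\varphi\circ y_0+\zeta\,\varphi\circ y_1+\zeta^2\,\varphi\circ y_2=0.
\end{equation}

The projection $q:\Gamma\to Q=Y/\bar B$ is a double cover, branched over a set $R$ of two points. The function $\varphi$ does not descend to $Q$, since an elliptic curve has no function of degree one. We regard $k=\mathbb{C}(Q)$ as a subfield of $\mathbb{C}(W)$ through $q\circ y_0$. We have $q\circ y_j=q\circ y_0+j\bar\tau$, where the image $\bar\tau$ of $\tau$ in $Q$ has order three. Therefore $\varphi\circ y_j$ generates a quadratic extension $k(\sqrt{f_j})$ of $k$ branched over $R-j\bar\tau$.

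A set of two points is not invariant under a translation of order three, so these three extensions are distinct. It follows that $1,\sqrt{f_0},\sqrt{f_1},\sqrt{f_2}$ are linearly independent over $k$. This contradicts (\ref{relation}).
\end{proof}

\begin{Prop}\label{genusthree}
Let $x$ be a very general point of a bielliptic surface $S$. If a transversal curve $C$ has multiplicity $m$ at $x$ and $C^2<m^2$, then its geometric genus is at least three.
\end{Prop}

\begin{proof}
Suppose that $C$ has geometric genus $\gamma\leq2$. Since $C^2\geq2$, we have $m\geq2$.

By noetherian induction, the curves on $S$ are parametrized by countably many sets $V$ such that the inequality of Theorem \ref{deform} holds for every member of $V$. If $\dim V\leq1$, the singular points of the members of $V$ lie in a proper closed subset of $S$. As $x$ is very general, the normalization $\nu:\tilde C\to S$ of $C$ must satisfy
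\[
h^0(\tilde C,\omega_{\tilde C}\otimes\nu^*\omega_S^{-1})\geq2.
\]
This line bundle has degree $2\gamma-2$. Hence $\gamma=2$ and $\nu^*\omega_S$ is trivial. So $\nu$ lifts to the canonical cover, and $C$ is the birational image of a curve $C'\subset Y$.

Up to translation, $Y$ contains only countably many curves $\Gamma$ of geometric genus two. Indeed, each of them is the image of a theta divisor under an isogeny from a principally polarized abelian surface to $Y$. Let $x$ be the image of $(u,v)\in A\times B$, let $y\in Y$ be the class of this point, and put $m_j=\mult_{g^jy}C'$ for $0\leq j<n$. Then $m=\sum_jm_j$ by (\ref{lift}).

Assume that $C'$ is a translate of $\Gamma$, and that $m_i\geq2$ and $m_j\geq1$ for some $i\neq j$. Then $\delta_j(v)-\delta_i(v)$ lies in $\Gamma-\Sing\Gamma$, a finite union of translates of $\Gamma$. Now $\delta_j-\delta_i$ is a finite map from $B$ onto a translate of $\bar B$, so for each $\Gamma$ this happens for only finitely many $v$. Since $x$ is very general, two cases remain: only one $m_j$ is non-zero, or all $m_j$ are at most one.

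In the first case, (\ref{lift}), the Hodge index theorem and (\ref{genus}) give
\begin{equation}\label{hodge}
C^2=\sum_{j=0}^{n-1}C'\cdot g^jC'\geq n\,C'^2
\end{equation}
and $C'^2\geq m(m-1)+2$. Thus $C^2\geq2m(m-1)+4>m^2$, a contradiction.

In the second case $m\leq n$. The numbers $C'\cdot\bar A$ and $C'\cdot\bar B$ are degrees of maps from a curve of genus two onto elliptic curves, so both are at least two. By (\ref{lift}),
\[
\frac{8n}{\lambda}\leq C^2<m^2\leq n^2.
\]
Hence $n\lambda>8$, and $S$ is of type 6. Moreover $m=3$, $C^2=8$ and $C'\cdot\bar B=2$. Inequality (\ref{hodge}) holds in this case as well, and it gives $C'^2=2$. So $C'$ is smooth of genus two and passes through $y$, $gy$ and $g^2y$. By Lemma \ref{three}, this is possible for only countably many $v$, contradicting the choice of $x$.
\end{proof}

\begin{proof}[Proof of Thm. \ref{general}]
Let $C$ be a curve of multiplicity $m\geq1$ at $x$. If $C$ is not transversal, it is a general fiber of $p$ or $f$. Then $m=1$, and $L\cdot C$ equals $L\cdot A$ or $L\cdot B$. If $C$ is transversal, then by Proposition \ref{genusthree} and (\ref{genus}) either $C^2\geq m^2$ or
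\[
C^2\geq m(m-1)+4=\frac{15}{16}m^2+\frac{(m-8)^2}{16}.
\]
In both cases the Hodge index theorem gives
\[
\frac{L\cdot C}{m}\geq\frac{\sqrt{L^2}\sqrt{C^2}}{m}\geq\frac{\sqrt{15}}{4}\sqrt{L^2}.\qedhere
\]
\end{proof}

\begin{Rem}
For $L$ of class $(1,1)$ on a surface of type 2, Farnik \cite{Fa} proved that $\eps(L,x)\geq\frac43$ at a very general point, and suggested that this constant might be irrational. Theorem \ref{general} gives $\eps(L,x)\geq\frac{\sqrt{30}}{4}\approx1.369$ for this class in types 2, 4 and 6. We do not know whether $\eps(L,x)=\sqrt2$.
\end{Rem}

\end{document}
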